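\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}

\title{Strandings and vanishing cycles for $\mathfrak{sl}_n$ webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Russell and Tymoczko write the invariant vector of an $\mathfrak{sl}_n$ web as a sum over strandings, with an exponent that counts clockwise and counterclockwise strands. Fontaine, Kamnitzer, and Kuperberg attach to the same web a configuration space of lattices, whose Euler characteristics recover the vector at $q=1$. This space is singular in general, and its ordinary cohomology does not recover the quantum invariant.

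We prove that vanishing cycles do, for every web and every $n$. The part of the configuration space over a Springer Schubert cell is, up to an affine factor, the critical scheme of an explicit function on a smooth variety. Its vanishing cohomology has the corresponding coefficient of the web vector as Poincar\'e polynomial. Strandings are the torus-fixed points, strands are the tangent directions, and the strand exponent is the cohomological degree up to sign. We also answer a question of Robert on Kempe equivalence, characterize the webs whose configuration space is smooth, and determine the roots of unity at which no web vector vanishes.
\end{abstract}

\maketitle

\section{Introduction}

A web is a plane graph that stands for a $U_q(\mathfrak{sl}_n)$-invariant vector in a tensor product of fundamental representations. When $n\leq 3$, one studies a web by simplifying it with Kuperberg's rules \cite{Kup}. In higher rank the defining relations \cite{CKM} need not simplify, so one wants structure that can be read directly from an arbitrary web. Russell and Tymoczko \cite{RT} find such structure in \emph{strandings}. Each stranding $S$ is a system of directed curves on the web, and it contributes a monomial with coefficient $(-q)^{x(S)-y(S)}$. Here $x(S)$ counts closed clockwise curves and $y(S)$ counts all counterclockwise curves.

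Geometry offers a second global structure. Fontaine, Kamnitzer, and Kuperberg \cite{FKK} attach to a web $G$ a projective configuration space $Q(G)$, which maps to a Springer fiber or a partial flag analogue of one. For closed webs this space is homeomorphic to the moduli space of Lobb--Zentner and Grant \cite{LZ,Grant}. As a model for the web vector it has two defects.
\begin{itemize}
\item Its Euler characteristics recover the web vector only at $q=1$.
\item Its cohomology does not supply the missing parameter. The value of a closed web is a palindromic Laurent polynomial, but the Betti numbers of $Q(G)$ already fail to be palindromic for the $\mathfrak{sl}_3$ cube (Example~\ref{ex:cube}).
\end{itemize}
This leaves the following question.
\begin{tcolorbox}[boxrule=0.4pt, colback=white, colframe=black]
\begin{center}
\emph{Which cohomology of the configuration space computes the quantum web vector?}
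\end{center}
\end{tcolorbox}

Our answer is the cohomology of vanishing cycles. The space $Q(G)$ is a disjoint union of pieces $Q_\bb(G)$, one for each monomial $x_\bb$. We realize $Q_\bb(G)$, times an affine space, as the critical scheme of a function on a smooth variety. Writing $H^*(G;\bb)$ for the vanishing cohomology of that function, we prove
\[
f(G)=\sum_{\bb}\sum_j \dim H^j(G;\bb)\,(-q)^{-j}\,x_\bb .
\]
The proof explains each ingredient of the stranding formula. Counterclockwise strands are attracting tangent directions and clockwise strands are repelling ones. The open clockwise strands, which the formula omits, are exactly the directions that leave $Q_\bb(G)$.

Several ingredients are known. The sum over strands for closed webs is Robert's \cite{Robert} form of the Murakami--Ohtsuki--Yamada polynomial \cite{MOY}. The Euler characteristic computations are in \cite{FKK,LZ,Grant}. Our function is a Whittaker character, as in Kawanaka's theory \cite{Kaw}, pulled back to a Bott--Samelson variety. At the level of characters, our count is a form of Deodhar's formula \cite{Deo} for parabolic Hecke modules, whose link with tensor products is described in \cite{FKhK}. The new points are that the critical scheme is the configuration space of the web, and that its tangent spaces are described exactly by strands.

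\subsection*{Main results}

Theorem~\ref{thm:main} is the formula above. For a closed web, Theorem~\ref{thm:closed} gives a self-dual perverse sheaf on $Q(G)$ itself whose Poincar\'e polynomial is the value of the web. The paper also proves the following.
\begin{enumerate}
\item \textbf{Tangent spaces} (Theorem~\ref{thm:tangent}): the tangent space to $Q(G)$ at a stranding has one weight for each strand.
\item \textbf{Kempe equivalence} (Theorem~\ref{thm:kempe}): any two strandings of a web differ by a sequence of switches along strands, and $Q(G)$ is connected. This answers a question of Robert \cite[Remark 2.7]{Robert}. The case of closed $\mathfrak{sl}_3$ webs is due to Fisk \cite{Fisk}; see also \cite{Robert13}.
\item \textbf{Smoothness} (Theorem~\ref{thm:smooth}): $Q(G)$ is smooth if and only if all strandings of $G$ have the same number of strands.
\item \textbf{State spaces} (Theorem~\ref{thm:state}): for closed webs, vanishing cohomology is the multiplicity space of a point in the decomposition theorem.
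\item \textbf{Nonvanishing at roots of unity} (Theorem~\ref{thm:roots}): if $q^2$ has finite order $\ell\geq 2$, then every $\mathfrak{sl}_n$ web vector is nonzero if and only if $\ell>n$.
\end{enumerate}

These results do not produce the web bases or decomposition rules sought in \cite{RT}. Also, our function depends on a presentation of the web. Its critical scheme, apart from the affine factor, and its normalized Betti numbers do not depend on this choice. We do not prove the same for the sheaf.

\subsection*{Broader context}

Using vanishing cycles to correct the cohomology of a singular moduli space is an idea from Donaldson--Thomas theory. Behrend and Fantechi \cite{BF} showed that an isolated fixed point contributes a sign determined by its tangent space. We use the cohomological refinement due to Richarz and Descombes \cite{Ric,Des}. Seidel--Smith and Manolescu \cite{SS,Man} build link invariants from Lagrangian intersections in nilpotent slices, and our construction is a holomorphic counterpart for planar webs. The translation between lattices and flags stable under a nilpotent operator is the one used by Mirkovi\'c and Vybornov \cite{MV}.

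\section{Preliminaries}

Fix $n\geq 2$. Schemes are over $\C$ and cohomology has rational coefficients.

\subsection{Webs and strandings}

We follow \cite{RT}. A \emph{web} $G$ is a directed plane graph below a horizontal axis, with univalent vertices on the axis and trivalent vertices elsewhere. Edge weights lie in $\{1,\dots,n-1\}$ and are conserved modulo $n$ at each trivalent vertex. An \emph{edge flip} reverses an edge and changes its weight from $k$ to $n-k$. Flips affect nothing below, so we read each boundary edge as directed toward the axis, with weights $\vec{k}=(k_1,\dots,k_m)$. We write $U$ for the unbounded face.

\begin{definition}
A \emph{stranding} $S$ assigns to each edge of weight $k$ a vector $b\in\{0,1\}^n$ with $k$ ones. At each trivalent vertex, the incoming sum minus the outgoing sum must be a multiple of $\vec{1}=(1,\dots,1)$.

For $i<j$, take the edges with $b_i\neq b_j$ and reverse those with $b_i=0$. They form disjoint directed circles and arcs, the \emph{closed} and \emph{open} $(i,j)$-\emph{strands} of $S$.
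\end{definition}

The boundary labels of $S$ form a \emph{boundary state}, meaning a sequence $\bb$ of binary vectors with $k_1,\dots,k_m$ ones whose sum is a multiple of $\vec 1$. Each boundary state indexes a monomial $x_\bb$ in the tensor product. Set $v=-q^{-1}$ and
\[
\ind(S)=y(S)-x(S)=\#\{\text{counterclockwise strands}\}-\#\{\text{closed clockwise strands}\},
\]
counting over all $i<j$. The main theorem of \cite{RT} says that the invariant vector of $G$ is
\begin{equation}\label{eq:RT}
f(G)=\sum_\bb f_\bb(G)\,x_\bb,\qquad f_\bb(G)=\sum_{S\text{ with boundary }\bb}v^{\ind(S)} .
\end{equation}
If $G$ is closed we write $\langle G\rangle$ for this scalar. We put $[j]=v^{j-1}+v^{j-3}+\dots+v^{1-j}$.

A stranding is equivalent to a \emph{height function} $h$ from faces to $\Z^n/\Z\vec 1$. It is defined by $h(U)=0$ and $h(B)=h(A)+b$ whenever an edge labeled $b$ has $A$ on its left and $B$ on its right. The difference $h_i-h_j$ changes only across $(i,j)$-strands. From the outside of such a strand to the inside, it rises by $1$ if the strand is clockwise and falls by $1$ otherwise.

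Every web has a stranding. The \emph{base stranding} of \cite{RT} is the unique one whose heights all have the form $(1,\dots,1,0,\dots,0)$.

\subsection{Configuration spaces}

Let $\cO=\C[[t]]$ and $\cK=\C((t))$. A \emph{lattice} is a free $\cO$-submodule of $\cK^n$ of rank $n$.

\begin{definition}[{\cite{FKK}}]
A point of $Q(G)$ assigns to each face $A$ a lattice $L_A$, up to powers of $t$, with $L_U=\cO^n$. If an edge of weight $k$ has $A$ on its left and $B$ on its right, then suitable representatives must satisfy
\[
tL_B\subset L_A\subset L_B,\qquad \dim L_B/L_A=k .
\]
\end{definition}

The weights determine the index of each $L_A$ relative to $\cO^n$ modulo $n$, so we may fix representatives. The inclusions then define $Q(G)$ as a closed subscheme of a product of Grassmannians of $t^{-r}\cO^n/t^r\cO^n$ for large $r$. We always use this scheme structure.

Let $T\subset GL_n(\C)$ be the diagonal torus, with characters $\epsilon_1,\dots,\epsilon_n$, and let $\gamma(z)=\operatorname{diag}(z^{-1},\dots,z^{-n})$. We call a weight \emph{positive} or \emph{negative} according to its pairing with $\gamma$, so $\epsilon_i-\epsilon_j$ is positive for $i<j$. The lattices fixed by $T$, or equivalently by $\gamma$, are
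\[
L(h)=\bigoplus_i t^{-h_i}\cO e_i .
\]
Hence the fixed points of $Q(G)$ are the strandings. Let $Q_\bb(G)$ be the set of points whose limit under $\gamma(z)$ as $z\to 0$ has boundary state $\bb$.

\begin{example}\label{ex:cube}
Let $n=3$ and let $G$ be the cube, with all weights $1$. The four faces next to $U$ give points $p,p'$ and lines $l,l'$ in $\mathbb{P}^2$, with both points on both lines. The inner face carries $\cO^3$ unless $p=p'$ and $l=l'$, in which case it ranges over a projective line. So $Q(G)$ consists of three $\mathbb{P}^1$-bundles over the flag variety, glued along a common section. Its Poincar\'e polynomial is $(1+3v^2)(1+v^2)(1+v^2+v^4)$, whereas $\langle G\rangle=2[2]^2[3]$.
\end{example}

\begin{remark}
Each lattice is $g\,\cO^n$ for a unique based polynomial loop $g$ in $U(n)$ \cite{PS}. Across an edge, $g$ is multiplied by $(1-p)+t^{-1}p$ for an orthogonal projection $p$ of rank $k$. For closed webs, recording these projections identifies $Q(G)$ with the space of \cite{LZ,Grant}.
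\end{remark}

\subsection{Vanishing cycles}

For a regular function $W$, let $\phi_W$ be the vanishing cycle functor at the value $0$, shifted so as to preserve perverse sheaves. It commutes with proper pushforward and with Verdier duality. If $Y$ is smooth, then $\phi_W\Q_Y[\dim Y]$ is supported on the critical scheme of $W$. For a representation $M$ of $\C^*$, write $M^+$ and $M^-$ for its parts of positive and negative weight.

\begin{theorem}[Richarz, Descombes \cite{Ric,Des}]\label{thm:hyp}
Let $\C^*$ act on a smooth quasi-projective variety $Y$, and let $W$ be an invariant regular function. Let $s$ be an isolated fixed point with $W(s)=0$, and let $Y_s^+$ be the set of points that tend to $s$ as $z\to 0$. Then $H_c^*(Y_s^+,\phi_W\Q_Y[\dim Y])$ is one-dimensional and lies in degree $\dim (T_sY)^+-\dim (T_sY)^-$.
\end{theorem}

This is the case of an isolated fixed point in their theorem that hyperbolic localization commutes with vanishing cycles.

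\section{Strandings as points of the configuration space}

We first show that strands describe $Q(G)$ to first order. We then use them to join the fixed points by curves.

\subsection{Tangent spaces}

\begin{theorem}\label{thm:tangent}
Let $S$ be a stranding of $G$. The Zariski tangent space $T_SQ(G)$ has one weight $\epsilon_i-\epsilon_j$ for each counterclockwise $(i,j)$-strand, one weight $\epsilon_j-\epsilon_i$ for each clockwise $(i,j)$-strand, and no other weights. The subspace of vectors that do not move the boundary faces has the same description, using closed strands only.
\end{theorem}

\begin{proof}
A first-order deformation of a lattice $L$ is an element $\xi\in\operatorname{Hom}_\cO(L,\cK^n/L)$. An inclusion $L\subset L'$ persists exactly when $\xi$ and $\xi'|_L$ agree modulo $L'$.

These conditions split according to ordered pairs $(i,j)$. Consider the component that maps $\cK e_i$ to $\cK e_j$, which has weight $\epsilon_j-\epsilon_i$. At a face $A$ it is multiplication by an element
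\[
\xi_A\in\cK/t^{m_A}\cO,\qquad m_A=h_i(A)-h_j(A),
\]
and $\xi_U=0$. Suppose $h(B)=h(A)+b$ across an edge. The inclusions $L_A\subset L_B$ and $tL_B\subset L_A$ require $\xi_A\equiv\xi_B$ modulo $t^{m_A-b_j}$ and modulo $t^{m_A+b_i-1}$. Checking the four values of $(b_i,b_j)$, these two conditions together say
\[
\xi_A\equiv\xi_B \pmod{t^{\min(m_A,m_B)}} .
\]

If $i=j$, then every $\xi_A$ is zero. If $i\neq j$, then $\xi$ is constant on each region cut out by the strands for this pair. The regions are the vertices of a tree rooted at the unbounded region, and the strands are its edges. Move away from the root. Across a strand where $m$ falls, the new value of $\xi$ is determined. Across a strand where $m$ rises, it has one free parameter. For $i<j$ the latter strands are the clockwise ones, and for $i>j$ they are the counterclockwise ones. This proves the first statement.

The regions that meet the axis form a subtree containing the root, and its edges are the open strands. Requiring $\xi$ to vanish on this subtree leaves exactly the parameters of the closed strands.
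\end{proof}

\subsection{Switching strands}

To \emph{switch} an $(i,j)$-strand, exchange entries $i$ and $j$ in the label of each of its edges. At a vertex of the strand, the third edge has $b_i=b_j$, so the result is again a stranding. Switching a counterclockwise $(i,j)$-strand adds $e_i-e_j$ to all heights inside it. Switching a clockwise one subtracts $e_i-e_j$.

\begin{theorem}\label{thm:kempe}
Any two strandings of $G$ are related by a sequence of switches, and $Q(G)$ is connected.
\end{theorem}

\begin{proof}
Consider the alcove $\{h_1\geq\dots\geq h_n\geq h_1-1\}$ in $\mathbb{R}^n/\mathbb{R}\vec 1$, and fix a point $p$ in its interior. Suppose some height lies strictly beyond a wall $h_i-h_j=c$ of this alcove. Reflect in that wall all heights that lie beyond it. This fixes $h(U)=0$.

Adjacent faces are never strictly on opposite sides of the wall, so each label is either unchanged or has entries $i$ and $j$ exchanged. The values of $h_i-h_j$ on the two sides of an $(i,j)$-strand are constant along it. Hence the operation switches a set of whole strands.

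The operation strictly decreases $\sum_A|h(A)-p|^2$, and there are finitely many strandings. So after finitely many steps all heights lie in the alcove. Its only integral points are its vertices, so we have reached the base stranding.

For connectedness, let $C$ be an $(i,j)$-strand and let $m$ be the value of $h_i-h_j$ just outside it. Let $SL_2(\C)$ act $\cK$-linearly through the basis vectors $t^{-m}e_i,e_j$. It fixes the lattice of every face that borders $C$ from outside. Acting only on the faces inside $C$ therefore gives a morphism $SL_2(\C)\to Q(G)$. The identity maps to $S$. The Weyl element maps to the stranding obtained by switching $C$ and all $(i,j)$-strands inside it.

Repeating this for the outermost $(i,j)$-strands inside $C$ leaves only $C$ switched. So all fixed points lie in one connected component. Every connected component of a projective $T$-scheme has a fixed point, which completes the proof.
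\end{proof}

\begin{remark}
Folding onto an alcove is the standard retraction of an affine Coxeter complex. It is closely related to the sorting operation for alcoved polytopes \cite{LP}.
\end{remark}

\section{Web vectors from vanishing cycles}

We now embed $Q(G)$ in a smooth variety and find a function whose differential cuts it out.

\subsection{Upward presentations}

\begin{definition}
An \emph{upward web} $\Gamma$ is a trivalent plane graph in a horizontal strip. Its edges point upward and carry positive integer weights, which are conserved exactly at each merge and split. Its bottom boundary consists of $d$ edges of weight $n$.

It \emph{presents} $G$ if its weights are at most $n$, its top boundary is $\vec k$ followed by copies of $n$, and erasing its edges of weight $n$ leaves $G$ up to flips and isotopy.
\end{definition}

The next lemma is a version of the ladder construction of \cite{CKM}.

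\begin{lemma}
Every web has a presentation.
\end{lemma}

\begin{proof}
Put $G$ in general position so that each trivalent vertex has edges both above and below it. Flip monotone segments so that all point upward. At a local extremum the two weights sum to $n$, and we attach a new edge of weight $n$.

At a vertex with $c$ below and $a,b$ above, either $a+b=c$ or $a+b=c+n$. In the second case, split a new edge of weight $n$ into $n-b$ and $b$, and merge $c$ with $n-b$. Treat vertices with two edges below in the mirror-image way.

Extend each new edge monotonically to the right of the picture, and then to the bottom or top of the strip. Where it crosses an edge of weight $k<n$, replace the crossing by a rung of weight $n-k$. After erasure this is only a zigzag. Where two edges of weight $n$ cross, reconnect them.
\end{proof}

Fix an upward web $\Gamma$. Let $V=t^{-d}\cO^n/\cO^n$, with basis $e_{i,r}=t^{-r}e_i$ for $1\leq i\leq n$ and $1\leq r\leq d$. Let $E$ be the flag with steps $E_r=\ker t^r$.

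Let $X$ be the variety of families $F=(F_A)$ of subspaces of $V$, indexed by the faces of $\Gamma$, with two properties. The bottom faces carry $E$. Across each edge of weight $k$, read from left to right, $F_A\subset F_B$ has codimension $k$.

Going upward, a split adds a Grassmannian bundle and a merge adds no condition. Thus $X$ is smooth, connected, and projective. Let $\pi:X\to Fl$ record the partial flag on the top faces.

An endomorphism $\nu$ of $V$ \emph{lowers} $F$ if $\nu F_B\subset F_A$ across every edge. We use the same word for a single flag. Under the trace pairing, the cotangent space to a partial flag variety at a flag consists of the endomorphisms that lower it.

\begin{lemma}\label{lem:Q}
If $\Gamma$ presents $G$, then $Q(G)$ is the closed subscheme of $X$ on which $t$ lowers $F$.
\end{lemma}

\begin{proof}
Given such an $F$, let $L_A$ be the preimage of $F_A$ in $t^{-d}\cO^n$. Across an edge of weight $n$, the inclusion $tL_B\subset L_A$ is an equality. So we obtain one lattice class for each face of $G$, with the required inclusions.

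Conversely, given a point of $Q(G)$, choose on each face of $\Gamma$ the representative whose index over $\cO^n$ is the prescribed dimension of $F_A$. Reading along a horizontal line shows that it lies between $\cO^n$ and $t^{-d}\cO^n$. These constructions work in families and are mutually inverse.
\end{proof}

\begin{lemma}\label{lem:covector}
Let $F\in X$ and let $\nu$ be a covector at $\pi(F)$. Then $\pi^*\nu=0$ if and only if $\nu$ lowers $F$. This holds for points with values in any $\C$-algebra.
\end{lemma}

\begin{proof}
Induct on the number of vertices. With none, $X$ is a point and both conditions hold. Otherwise remove the highest vertex, obtaining $\pi':X'\to Fl'$.

If that vertex is a merge, then $X=X'$ and $\pi$ is $\pi'$ followed by the projection $Fl'\to Fl$. The pullback of $\nu$ to $Fl'$ is the same endomorphism, and the inductive hypothesis applies.

If it is a split, then $X=X'\times_{Fl'}Fl$. The covector $\pi^*\nu$ vanishes along the fibers of $X\to X'$ exactly when $\nu$ lowers the coarser flag in $Fl'$. In that case $\pi^*\nu$ is the pullback of $\pi'^*\nu$ along the smooth map $X\to X'$. So it vanishes exactly when $\pi'^*\nu$ does.
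\end{proof}

\subsection{The potential}

Let $\Gamma$ present $G$ and fix a boundary state $\bb$. Append a copy of $\vec 1$ to $\bb$ for each top edge of weight $n$. The partial sums $h$ of this sequence give a coordinate flag $E^\bb\in Fl$ with steps $L(h)/\cO^n$, and $t$ lowers this flag.

Let $N\subset GL(V)$ consist of the maps that add to each $e_{i,r}$ a combination of the $e_{i',r'}$ with $i'<i$, or with $i'=i$ and $r'>r$. This is a maximal unipotent subgroup. Put
\[
\psi(u)=\tr(tu),\qquad u\in N .
\]
Since $\psi$ is a sum of simple root coordinates, it is an additive character. It is $T$-invariant because $T$ commutes with $t$. If $u$ fixes $E^\bb$, then $tu$ lowers $E^\bb$, so $\psi(u)=0$. Hence $\psi$ descends to the Schubert cell $C_\bb=N\cdot E^\bb$.

Let $\Omega\subset Fl$ be the standard affine chart centered at $E^\bb$, with exponential root coordinates. Then $C_\bb$ is a coordinate subspace of $\Omega$. A root vector not in the Lie algebra of $N$ either raises $i$, or fixes $i$ and lowers $r$. Those of the second kind preserve $E^\bb$. Therefore $C_\bb$ is exactly the span of the directions of nonnegative weight in $\Omega$.

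Every point of $C_\bb$ thus has its limit in $C_\bb$, and $E^\bb$ is the only coordinate flag there. Conversely, a flag with limit $E^\bb$ lies in $C_\bb$. It follows that
\[
Q_\bb(G)=Q(G)\cap\pi^{-1}(C_\bb),
\]
and we give $Q_\bb(G)$ this scheme structure. The flags in $C_\bb$ that $t$ lowers form the Springer Schubert cell of $\bb$.

\begin{definition}
Write the coordinates on $\Omega$ as $(a,c_1,\dots,c_p)$, with $C_\bb=\{c_1=\dots=c_p=0\}$. The \emph{potential} is the function
\[
W=\psi(a)+\eta_1c_1+\dots+\eta_pc_p
\qquad\text{on}\qquad
Y=\pi^{-1}(\Omega)\times\mathbb{A}^p ,
\]
where $\eta_1,\dots,\eta_p$ are coordinates on $\mathbb{A}^p$.
\end{definition}

The variety $Y$ is smooth. Let $T$ act on $\mathbb{A}^p$ dually to the normal space of $C_\bb$. Then $W$ is $T$-invariant and all weights of $\mathbb{A}^p$ are positive. Put $\delta=\binom n2\binom d2$.

\begin{proposition}\label{prop:crit}
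The critical scheme $Z$ of $W$ is $T$-equivariantly isomorphic to $Q_\bb(G)\times\mathbb{A}^\delta$, where all weights of $\mathbb{A}^\delta$ are positive.
\end{proposition}

\begin{proof}
The derivatives in the $\eta$ directions say that $\pi(F)\in C_\bb$. The remaining derivatives say that $\pi^*\nu=0$, where $\nu=d\psi+\sum\eta_l\,dc_l$. The assignment $\eta\mapsto\nu$ is an isomorphism onto the affine space of covectors that restrict to $d\psi$ on $C_\bb$.

The Lie algebra $\mathfrak n$ of $N$ spans the tangent spaces of $C_\bb$. So these covectors are characterized by $\tr(\nu\xi)=\tr(t\xi)$ for all $\xi\in\mathfrak n$. Equivalently, $\nu-t$ lies in the Borel subalgebra $\mathfrak n^\perp\supset\mathfrak n$. By Lemma~\ref{lem:covector},
\[
Z\cong\{(F,\nu)\;:\;\pi(F)\in C_\bb,\quad \nu-t\in\mathfrak n^\perp,\quad \nu\text{ lowers }F\}.
\]

In particular $\nu-t$ lowers the bottom flag $E$, so it strictly lowers the index $r$. As it lies in $\mathfrak n^\perp$, it must also strictly lower the index $i$. The endomorphisms $\nu$ with these two properties form an affine space $\mathcal A$ of dimension $\delta$, centered at $t$, with positive weights.

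For $\nu\in\mathcal A$ define $g_\nu(e_{i,r})=\nu^{d-r}e_{i,d}$. This vector lies in $E_r$, and it differs from $e_{i,r}$ only in terms with smaller first index. So $g_\nu$ lies in $N$ and fixes $E$, and hence it preserves $X$ and $C_\bb$. Since $\nu^d=0$, we have $\nu g_\nu=g_\nu t$. Thus $\nu$ lowers $F$ exactly when $t$ lowers $g_\nu^{-1}F$.

By Lemma~\ref{lem:Q}, the map $(F,\nu)\mapsto(g_\nu^{-1}F,\nu)$ is an isomorphism $Z\to Q_\bb(G)\times\mathcal A$. It is equivariant because $\nu\mapsto g_\nu$ commutes with conjugation by $T$.
\end{proof}

\subsection{The cohomology}

Define
\[
H^j(G;\bb)=H_c^{j+\delta}\bigl(Z,\ \phi_W\Q_Y[\dim Y]\bigr).
\]

\begin{theorem}\label{thm:main}
For every web $G$, presentation $\Gamma$, and boundary state $\bb$, the space $H^*(G;\bb)$ has a filtration with one-dimensional quotients indexed by the strandings $S$ with boundary $\bb$. The quotient for $S$ lies in degree $\ind(S)$, and all these degrees have the same parity. Consequently
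\[
f(G)=\sum_\bb\sum_j\dim H^j(G;\bb)\,(-q)^{-j}\,x_\bb .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:crit}, the fixed points of $Z$ correspond to the strandings with boundary $\bb$, and every point of $Z$ tends to one of them under $\gamma$. Let $s\in Y$ be the point corresponding to $S$. All the coordinates $a,c,\eta$ vanish at $s$, so $W(s)=0$. By invariance, $W$ vanishes at every point of $Z$.

We claim that $T_sY$ has no zero weight. The weights of $\mathbb{A}^p$ are positive. The weights of $T_SX$ come from the splits of $\Gamma$. A split that creates a face $C$ between $A$ and $B$ contributes $\operatorname{Hom}(F_C/F_A,F_B/F_C)$. The weights of $F_B/F_A$ are distinct characters $\epsilon_i$, because $h(B)-h(A)$ is binary. This proves the claim. So $s$ is an isolated fixed point of $Y$, and the number
\[
\iota(s)=\dim(T_sY)^+-\dim(T_sY)^-
\]
is congruent to $\dim Y$ modulo $2$.

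The Hessian of $W$ at $s$ is an invariant symmetric form with kernel $T_sZ$. It pairs the positive and negative parts of $T_sY/T_sZ$ perfectly. Hence
\[
\iota(s)=\dim(T_sZ)^+-\dim(T_sZ)^- .
\]
The tangent space to $C_\bb$ consists of all directions of nonnegative weight. So $T_SQ_\bb(G)$ consists of the positive part of $T_SQ(G)$, together with those negative vectors that do not move the boundary. By Theorem~\ref{thm:tangent}, these two spaces have dimensions $y(S)$ and $x(S)$. Therefore
\begin{equation}\label{eq:index}
\iota(s)=\delta+\ind(S).
\end{equation}

Since $Q(G)$ is projective, the attracting sets $Z\cap Y_s^+$ can be ordered so that their successive unions are closed in $Z$. By Theorem~\ref{thm:hyp}, each has one-dimensional compactly supported cohomology, in degree $\iota(s)$. These degrees have one parity, so all connecting maps in the long exact sequences vanish. This gives the filtration, and \eqref{eq:RT} gives the formula.
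\end{proof}

\begin{example}
For the $\mathfrak{sl}_2$ cup, $Q(G)=\mathbb{P}^1$. The counterclockwise stranding attracts an affine line, and $H_c^*(\mathbb{A}^1,\Q[1])$ lies in degree $1$. The clockwise stranding attracts only itself and contributes in degree $0$.
\end{example}

\begin{corollary}\label{cor:dim}
The dimension of $Q_\bb(G)$ at a stranding $S$ with boundary $\bb$ is at least $\ind(S)$.
\end{corollary}

\begin{proof}
The function $W$ vanishes on the smooth cell $Y_s^+$. So $dW$ restricts to a section of the conormal bundle of this cell, which has rank $\dim(T_sY)^-$. Its zero locus contains $s$, lies in $Z$, and has dimension at least $\iota(s)$ at $s$. Now apply \eqref{eq:index} and Proposition~\ref{prop:crit}.
\end{proof}

\subsection{Closed webs}

For closed webs a simpler potential removes the affine factor. Let $\Gamma$ be any upward web whose top boundary is $(n,\dots,n)$. Let $N'$ be the group of maps that add to each $e_{i,r}$ a combination of the $e_{i',r'}$ with $r'>r$. Again $\psi(u)=\tr(tu)$ is an additive character. The group $N'$ acts simply transitively on the open set $\Omega'=N'\cdot E\subset Fl$. Put
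\[
Y'=\pi^{-1}(\Omega'),\qquad W'=\psi\circ\pi,\qquad \cP=\phi_{W'}\Q_{Y'}[\dim Y'] .
\]

\begin{theorem}\label{thm:closed}
The critical scheme of $W'$ is the subscheme of $X$ on which $t$ lowers $F$. If $\Gamma$ presents a closed web $G$, then $\cP$ is a self-dual perverse sheaf on $Q(G)$, and
\[
\sum_j\dim H^j(Q(G),\cP)\,v^j=\langle G\rangle .
\]
\end{theorem}

\begin{proof}
At each point of $\Omega'$, the differential $d\psi$ is the unique covector $\nu$ such that $\nu-t$ is orthogonal to the Lie algebra of $N'$. This means that no matrix entry of $\nu-t$ lowers $r$.

If $F$ is critical, then $\nu$ lowers $F$ by Lemma~\ref{lem:covector}. In particular $\nu-t$ lowers $E$, which forces $\nu=t$. Conversely, suppose $t$ lowers $F$. Then the top flag is $E$, and $t$ is a covector there. So $t=d\psi$, and $F$ is critical.

The proof of Theorem~\ref{thm:main} now applies with $Y'$ in place of $Y$ and with $\delta=0$.
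\end{proof}

\section{Applications}

\subsection{A combinatorial criterion for smoothness}

Let $c(S)$ be the total number of $(i,j)$-strands of $S$, over all $i<j$.

\begin{theorem}\label{thm:smooth}
The scheme $Q(G)$ is smooth if and only if $c(S)$ takes the same value $c$ for all strandings $S$ of $G$. In that case $\dim Q(G)=c$. If moreover $G$ is closed, then
\[
\langle G\rangle=\sum_j\dim H^j(Q(G))\,v^{j-c}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:tangent}, $\dim T_SQ(G)=c(S)$. If $Q(G)$ is smooth, this number is constant because $Q(G)$ is connected.

Conversely, suppose that $c(S)=c$ for all $S$. Choose $S$ to minimize $\sum_A\sum_{i<j}(h_i(A)-h_j(A))$. Switching a clockwise strand would lower this sum, so all strands of $S$ are counterclockwise and $\ind(S)=c$. By Corollary~\ref{cor:dim}, some irreducible component $Q'$ through $S$ has dimension at least $c$.

At each fixed point of $Q'$, the tangent space to $Q(G)$ has dimension $c$, so $Q(G)$ is smooth there. The singular locus of $Q(G)$ thus meets $Q'$ in a closed $T$-stable set with no fixed point, and such a set is empty. Hence $Q'$ is a smooth connected component. It is all of $Q(G)$ by Theorem~\ref{thm:kempe}.

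If $G$ is closed, the Bia{\l}ynicki-Birula cell of $S$ has dimension $y(S)$, and $2y(S)-c=\ind(S)$.
\end{proof}

\begin{example}
The cube has $24$ strandings. Eighteen have four strands each. The other six have six strands each, and they lie on the locus where the three components in Example~\ref{ex:cube} meet.
\end{example}

\subsection{State spaces}

Let $Fl$ be the flag variety of type $(n,\dots,n)$, and let $P$ be the stabilizer of $E$. For an upward web $\Gamma$ with this top boundary, put $K_\Gamma=\pi_*\Q_X[\dim X]$. By the decomposition theorem \cite{BBD}, it is a sum of shifted intersection complexes of $P$-orbit closures. The smallest orbit is the point $E$, with skyscraper sheaf $\Q_E$.

\begin{theorem}\label{thm:state}
On such sums, the functor $\Phi(K)=H^*\bigl(\phi_\psi(K|_{\Omega'})_E\bigr)$ sends $\Q_E$ to $\Q$ and kills every other intersection complex. If $\Gamma$ presents $G$, then $\Phi(K_\Gamma)=H^*(Q(G),\cP)$. So this cohomology is the graded multiplicity space of $\Q_E$ in $K_\Gamma$.
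\end{theorem}

\begin{proof}
The value on $\Q_E$ is clear. Since $\pi$ is proper, $\phi_\psi(K_\Gamma|_{\Omega'})=\pi_*\cP$. The support of $\cP$ maps to $E$, which gives the value on $K_\Gamma$.

By \cite[Proposition 3.9]{BLM}, every $P$-orbit closure is the birational image of the variety $X$ of a ladder $\Gamma'$ with $d$ uprights. Its intersection complex is therefore a summand of $K_{\Gamma'}$. Unless the orbit is $\{E\}$, the ladder has a rung, and its lowest rung creates an edge of weight greater than $n$.

The kernel of $t$ on any quotient module of $V$ has dimension at most $n$. So $t$ lowers no point of this $X$. By Theorem~\ref{thm:closed} the critical scheme is empty, and $\Phi(K_{\Gamma'})=0$.
\end{proof}

\begin{remark}
Consider any linear functor on these sums that commutes with shifts and gives each $K_\Gamma$ the same graded dimension as $\Phi$. It must kill the same intersection complexes and send $\Q_E$ to a line, so it is naturally isomorphic to $\Phi$. The graph homology of Khovanov--Rozansky and Wu \cite{KR,Wu} can be computed functorially from the Soergel bimodule $H_P^*(X)$; see \cite{Wed}. In this sense $\cP$ localizes that homology on the configuration space.
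\end{remark}

\subsection{Nonvanishing at roots of unity}

Russell and Tymoczko prove that $f(G)\neq0$ for generic $q$. At a root of unity, different strandings can cancel. For $n=3$, Kuperberg's rules express $\langle G\rangle$ as a polynomial in $[2]$ and $[3]$ with nonnegative coefficients. In higher rank, the relative hard Lefschetz theorem takes the place of those rules.

\begin{theorem}\label{thm:roots}
Every closed $\mathfrak{sl}_n$ web satisfies $\langle G\rangle>0$ at $v=e^{i\theta}$ for $|\theta|<\pi/n$. If $q^2$ has finite order $\ell\geq2$, then $f(G)\neq0$ for all $\mathfrak{sl}_n$ webs $G$ if and only if $\ell>n$.
\end{theorem}

\begin{proof}
Choose a presentation $\Gamma$ and build $K_\Gamma$ from $\Q_E$, one vertex at a time. We track its expansion in intersection complexes, with $v$ recording the shift.

A split is a shifted pullback along a Grassmannian bundle, so it takes intersection complexes to intersection complexes. A merge of weights $a$ and $1$ is a pushforward along a $\mathbb{P}^a$-bundle. By the decomposition and relative hard Lefschetz theorems \cite{BBD}, its multiplicities are sums of quantum integers $[j]$ with $j\leq a+1\leq n$. A merge of weights $a$ and $b$, multiplied by $[b]!$, equals the operation of splitting $b$ into ones and merging them into $a$ one at a time.

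By Theorem~\ref{thm:state}, there is therefore a product $D$ of quantum integers $[j]$ with $j\leq n$ such that $D\langle G\rangle$ is a polynomial in $[2],\dots,[n]$ with nonnegative coefficients. This polynomial is nonzero because $G$ has a stranding. Each of these quantum integers is positive on the stated arc, which proves the first claim.

Let $\ell>n$. By parity, $\langle G\rangle$ is a monomial times an integer polynomial in $v^2$. That polynomial does not vanish at $e^{2\pi i/\ell}$, so it vanishes at no primitive $\ell$th root of unity. If $G$ has boundary, join it to its mirror image. By the cap maps of \cite{RT}, the value of the resulting closed web is a $\Z[v^{\pm1}]$-linear combination of the coefficients $f_\bb(G)$. So these cannot all vanish.

If $2\leq\ell<n$, a bigon with weights $\ell-1$ and $1$ contributes the factor $[\ell]=0$. If $\ell=n$, so does a circle of weight $1$.
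\end{proof}

\section{Open Questions}

We close with some problems that this construction suggests.
\begin{enumerate}
\item The \emph{canonicity} question: Is the perverse sheaf $\cP$ on $Q(G)$ independent of the presentation of $G$?
\item The \emph{local} question: Near a stranding of a closed web, $Q(G)$ is the critical scheme of an invariant power series with one variable for each strand. Can this series be read from the way the strands meet?
\item The \emph{dimension} question: Corollary~\ref{cor:dim} shows that the top degree of $\langle G\rangle$ is at most $\dim Q(G)$. When does equality hold?
\item The \emph{positive decomposition} question: For fixed $n$ and $\vec k$, is there a finite set of webs such that, at $v=1$, every web vector is a nonnegative combination of their vectors?
\end{enumerate}

\end{document}
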